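\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qn}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Floer homology and knots of large depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{57M27; 57R58; 57R30}
\keywords{Sutured manifold; Floer homology; Taut foliation; Depth}

\begin{abstract}
Juh\'asz asked whether a knot in a rational homology 3-sphere whose
top knot Floer group has rank less than $2^k$ has a taut foliation of
depth less than $k$ on its exterior. We show that the answer is no.
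We construct genus one knots $K_n$ of depth at least $2n+2$ whose top
knot Floer groups have dimensions $2,6,28,108,\dots,$ bounded by
$2\cdot(4.05)^n.$ These give counterexamples for every $k$ from $2$
to $32.$

It follows that Juh\'asz's later conjectural bound, depth at most
$2k$ for rank less than $2^{k+1},$ cannot be lowered for $k=1,2.$
Moreover, in any bound on the depth that is linear in the binary
logarithm of the rank, the coefficient has to exceed $0.99.$ The
proof combines a gluing formula for sutured Floer homology with a
homological obstruction to leaves of depth one.
\end{abstract}

\maketitle

\section{Introduction}

Knot Floer homology detects fibred knots
\cite{Ghiggini,Ni,decomposition}, and these are the knots whose
exteriors carry taut foliations of depth zero. In
\cite{decomposition} Juh\'asz proposed a quantitative form of this
theorem, in which the rank of the top knot Floer group controls the
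depth. The purpose of this paper is to find out how large the depth
can be when this rank is small.

\begin{defn} \label{defn:depth}
All our foliations have codimension one, are transversely oriented,
are transverse to the boundary, and have smooth leaves and a
continuous tangent plane field. A foliation is \emph{taut} if every
leaf meets a closed transversal. Compact leaves have \emph{depth}
zero. A proper leaf $L$ has depth at most $p$ if every leaf in
$\bar L\setminus L$ has depth less than $p.$ The depth of a foliation
is the supremum of the depths of its leaves; it is infinite if some
leaf has no depth.

For a compact 3-manifold $X$ let $d(X)$ be the least depth of a taut
foliation of $X.$ If $K$ is a null-homologous knot of genus $g$ in a
rational homology 3-sphere $Y,$ then $d(K)$ denotes the value of $d$
on its exterior, and
$$r(K)=\dim \widehat{HFK}(Y,K,g;\Z/2).$$
\end{defn}

If the exterior is irreducible then $d(K)$ is finite by Gabai's work
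\cite{Gabai}. The rank of the integral group $\widehat{HFK}(Y,K,g)$
is at most $r(K).$ The following is \cite[Question
9.14]{decomposition}, as it was posed in 2006.

\begin{qn} \label{qn:J}
If $\text{rk}\,\widehat{HFK}(Y,K,g)<2^k,$ is $d(K)<k$?
\end{qn}

\begin{thm} \label{thm:main}
For every $n\ge 0$ there is a null-homologous genus one knot $K_n$ in
a closed oriented 3-manifold $Y_n$ with $H_1(Y_n;\Z)\approx\Z/2$ such
that the exterior of $K_n$ is irreducible, its Alexander polynomial
has degree two, and
$$d(K_n)\ge 2n+2.$$
For $n=0,1,2,3$ we have $r(K_n)=2,6,28,108,$ respectively, and
$$r(K_n)\le 446\cdot(4.05)^{n-4}\quad\text{for } n\ge 4.$$
\end{thm}

\begin{cor} \label{cor:main}
\begin{enumerate}
\item Question \ref{qn:J} has a negative answer for every $k$ with
$2\le k\le 32,$ and for every even $k$ with $2\le k\le 142.$
\item For $k=1$ and $k=2$ there is a knot with $r(K)<2^{k+1}$ and
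$d(K)\ge 2k.$
\item If $d(K)\le C\log_2 r(K)+C'$ holds for all null-homologous
knots with irreducible exterior in rational homology 3-spheres, then
$C>0.99.$
\end{enumerate}
\end{cor}

The knots are obtained by repeating the following operation.

\begin{defn} \label{defn:operation}
A \emph{knot manifold} is a compact, connected, oriented, irreducible
3-manifold $G$ with torus boundary and $b_1(G)=1.$ For a slope $s$ on
$\partial G$ let $\gamma_s$ consist of two oppositely oriented
sutures of slope $s,$ and put
$$\rho_G(s)=\dim SFH(G,\gamma_s;\Z/2).$$

Let $N$ be the exterior of the right-handed trefoil, with meridian
$\mu,$ longitude $\lambda,$ and fibre $\Sigma.$ Let $c$ be a slope on
$\partial G$ other than the rational longitude. We define $G[c]$ by
gluing an annulus of slope $c$ in $\partial G$ to an annulus of slope
$\lambda$ in $\partial N$ that is disjoint from $\partial\Sigma.$
Then $\Sigma$ is properly embedded in $G[c],$ and we also write
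$\lambda$ for its boundary slope there.
\end{defn}

The slopes at distance one from a slope $c$ form a sequence
$\beta_k=\beta_0+kc,$ $k\in\Z.$ We call such a numbering
\emph{consecutive}. The next two theorems describe what the operation
does to the rank and to the depth.

\begin{thm} \label{thm:rank}
Let $\beta_k$ be a consecutive numbering of the slopes at distance
one from $c$ on $\partial G.$ Then there is a consecutive numbering
$\alpha_k$ of the slopes at distance one from $\lambda$ on
$\partial G[c]$ such that
$$\rho_{G[c]}(\alpha_k)=2\rho_G(c)+\rho_G(\beta_{k-1})+\rho_G(\beta_k).$$
Furthermore, $\rho_{G[c]}(\lambda)=4\rho_G(c).$ The core $K$ of the
Dehn filling of $G[c]$ along any $\alpha_k$ satisfies
$r(K)=\rho_G(c).$
\end{thm}

\begin{thm} \label{thm:depth}
Suppose that $\partial G$ is incompressible, and that every essential
annulus in $G$ is separating and has boundary slope different from
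$c.$ Then $$d(G[c])\ge d(G)+2.$$
\end{thm}

The depth goes up by two because $G$ carries no rational homology in
the infinite cyclic cover of $G[c].$ This hides $G$ from the leaves
of depth one, and not only from the compact leaves.

We now compare these results with earlier work. In \cite{polytope}
Juh\'asz proved that a taut balanced sutured manifold $(M,\gamma)$
with $H_2(M)=0$ and $\text{rk}\,SFH(M,\gamma)<2^{k+1}$ can be reduced
to a product by at most $2k$ decompositions. The corresponding
conjecture for foliations replaces Question \ref{qn:J} by the bound
$2k.$ Li \cite{Li} obtained a bound on foliation depth that is
exponential in $k$ from instanton homology. Part (2) of Corollary
\ref{cor:main} says that the conjectured bound is best possible for
$k=1,2.$ Theorem 1.8 of \cite{decomposition} was first stated with
the conclusion ``depth $\le 1$'', which was later weakened to ``depth
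$\le 2$''. The knot $K_0$ shows that this change was necessary.

The idea that a separating product annulus can hide a non-product
piece from homology comes from an example in \cite{polytope} whose
Floer polytope is a single point. Together with Altman's criterion
for depth one foliations \cite{Altman}, that example already exhibits
the phenomenon behind $K_0.$ What is new here is that the phenomenon
can be iterated at a cost of little more than a factor of four in the
rank. Knots of arbitrarily large depth were first found by Cantwell
and Conlon \cite{CC}, using iterated Whitehead doubles. Their lower
bound increases by one with each doubling, while the rank grows by a
factor of about four \cite{Hedden}. This gives the constant $1/2$ in
place of $0.99$ in part (3).

Our results have definite limits. We do not improve any upper bound
on the depth, and we do not find the optimal constant $C.$ Since our
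growth rate is slightly more than four, Question \ref{qn:J} remains
open for large $k.$ The exteriors of the $K_n$ are graph manifolds,
and we have no such examples in $S^3.$

\section{Preliminary definitions}

All Floer groups have $\Z/2$ coefficients from now on. We use the
following facts about sutured Floer homology.

\begin{prop} \label{prop:SFH}
\begin{enumerate}
\item If $(M,\gamma)$ is balanced and irreducible but not taut then
$SFH(M,\gamma)=0$ \cite[Proposition 9.18]{sutured}.
\item If $U$ is a solid torus with meridian $m$ then $\rho_U(s)$ is
the distance $\Delta(s,m).$ For four longitudinal sutures the
dimension of $SFH$ is two \cite{polytope}.
\item Suppose that $(M,\gamma)$ is taut and $H_2(M)=0.$ Decomposing
along a separating incompressible product annulus does not change
$SFH$ \cite[Proposition 8.10]{decomposition}; see also \cite{Ni}.
\item If $S$ is a Seifert surface of $K\subset Y$ then the sutured
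Floer homology of its complement $Y(S)$ is $\widehat{HFK}(Y,K,g(S))$
\cite[Theorem 1.5]{decomposition}.
\item For the trefoil exterior, $\rho_N(\lambda)=4$ and
$\rho_N(\mu+k\lambda)=2+|k|+|k-1|.$
\end{enumerate}
\end{prop}

Part (5) is read off from the immersed curve of the trefoil
\cite{HRW}, which consists of two segments, of slopes $\infty$ and
$1,$ joined at two punctures. We only need it for $-1\le k\le 2.$

Next we list the results on foliations that we use. The first three
parts are due to Novikov and Rosenberg, Goodman \cite{Goodman}, and
Thurston \cite{Thurston}, respectively. See \cite{Solodov,Kneser} for
foliations that are not smooth.

\begin{prop} \label{prop:fol}
Let $\F$ be a foliation of a closed oriented 3-manifold $Z\ne
S^1\times S^2.$
\begin{enumerate}
\item If $\F$ is taut then $Z$ is irreducible. Moreover, each leaf of
the lift $\wt\F$ to the universal cover is a properly embedded plane
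that meets every transverse arc at most once.
\item A leaf that meets no closed transversal is a torus.
\item If $\F$ is taut then its compact leaves are norm minimizing.
\item Suppose that $\F$ is taut and has no torus leaves, and let $T$
be an incompressible torus in $Z.$ After possibly blowing up finitely
many leaves, we can isotope $T$ to be transverse to $\F$ in such a
way that the foliation induced on $Z$ cut along $T$ is essential. In
particular, none of its leaves is a boundary-parallel annulus.
\end{enumerate}
\end{prop}

Part (4) is the theorem of Brittenham and Roberts \cite{BR}. Their
exceptional case, a cylindrical component, requires torus leaves.
Blowing up a proper leaf $L$ inserts a product $L\times I.$ None of
the inserted leaves accumulates on another one, so this preserves
tautness and does not increase the depth.

If $\F$ is a foliation of a manifold $X$ with boundary, then its
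double is a foliation of $DX$ of the same depth. It is taut if and
only if $\F$ is, because a closed transversal in $DX$ can be folded
into $X.$

\begin{lem} \label{lem:restrict}
Let $\F$ be a foliation of finite depth $d$ on a compact 3-manifold,
and let $G$ be a compact codimension zero submanifold whose boundary
is transverse to $\F.$ If every leaf that meets $G$ has depth at
least $m$ then $\F|G$ has depth at most $d-m.$
\end{lem}

\begin{proof}
Let $\ell$ be a leaf of $\F|G$ contained in the leaf $L$ of $\F.$
Then $\ell$ is proper because $L$ is. Let $\ell'\subset
\bar\ell\setminus\ell$ be a leaf of $\F|G,$ contained in the leaf
$L'.$ Since $L$ is proper, each component of $L\cap G$ is open in
$L\cap G$ in the subspace topology, so $L'\ne L.$ Thus
$L'\subset\bar L\setminus L,$ and $L'$ has smaller depth than $L.$ A
proper leaf that is closed is compact. By induction on the depth of
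$L$ we get $\text{depth}(\ell)\le\text{depth}(L)-m.$
\end{proof}

\begin{lem} \label{lem:homology}
The manifold $X=G[c]$ is a knot manifold with incompressible
boundary, and $H^1(X;\Z)$ is generated by the dual of $\Sigma.$
\begin{enumerate}
\item If $\Delta(\alpha,\lambda)=1$ then $H_1(X(\alpha);\Z)\approx
H_1(G(c);\Z),$ which is finite.
\item $X(\lambda)=N(\lambda)\,\#\,G(c).$
\item Let $X_\infty$ be the infinite cyclic cover of $X.$ Then
$H_1(X_\infty;\Q)\approx\Q^2.$ Every loop in $G$ lifts to a loop that
is zero in this group.
\end{enumerate}
\end{lem}

\begin{proof}
The pieces are irreducible and the gluing annulus $A$ is
incompressible in both of them. So $X$ is irreducible. It is not a
solid torus since its fundamental group contains $\pi_1(N),$ hence
its boundary is incompressible. As $\lambda=0$ in $H_1(N;\Z),$ the
Mayer--Vietoris sequence gives
$$H_1(X;\Z)\approx\Z\langle\mu\rangle\oplus H_1(G;\Z)/\langle c\rangle.$$
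The curve $\alpha$ is homologous to $\pm\mu$ plus a class from $G,$
and (1) follows. In $X(\lambda)$ the annulus $A$ closes up to a
sphere, which gives (2).

The cover $X_\infty$ consists of $N_\infty$ and infinitely many
copies of $G$ attached along lifts of $A.$ The map $H_1(A;\Q)\to
H_1(G;\Q)$ is an isomorphism because $c$ is not the rational
longitude. Hence $H_1(X_\infty;\Q)\approx
H_1(N_\infty;\Q)\approx\Q^2.$ The core of each lift of $A$ is
homologous to the boundary of a lift of $\Sigma,$ which proves the
last statement.
\end{proof}

\section{A gluing formula}

In this section we prove Theorem \ref{thm:rank}. We use Zarev's
bordered sutured Floer homology \cite{Zarev1,Zarev2} for the gluing
annulus $A.$ Its algebra is so small that we can determine the
invariant of $N$ by pairing it with solid tori.

Divide each component of $\partial A$ into an arc $S_+$ and an arc
$S_-.$ Choose disjoint spanning arcs $e_1,e_2$ of $A$ with endpoints
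on $S_+$ such that each component of $A\setminus(e_1\cup e_2)$
contains one of the arcs $S_-.$ These form an arc diagram for $A.$
All the modules below lie over the one-strand summand of its algebra,
since this is the summand for which the sutured manifolds in question
are balanced. That summand has a basis consisting of two idempotents
$\iota_1,\iota_2$ and two chords, both going from $\iota_1$ to
$\iota_2.$ It has no differential, and no two chords can be composed.
Let $E$ be the span of the two chords.

Consequently, a minimal type $A$ module has no higher operations. It
consists of vector spaces $V_1,V_2$ and a linear map $u_V\colon
V_1\to V_2$ that depends linearly on $u\in E.$ A reduced type $D$
structure consists of vector spaces $D_1,D_2$ and a linear map
$D_1\to E\otimes D_2.$ Given a basis $u,v$ of $E,$ we write this map
as $u\otimes a+v\otimes b.$ By the pairing theorem \cite{Zarev1}, the
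sutured Floer homology of the glued manifold is the homology of the
two-term complex
\begin{equation} \label{eqn:pairing}
u_V\otimes a+v_V\otimes b\colon\; V_1\otimes D_1\to V_2\otimes D_2.
\end{equation}
Furthermore, $V_i$ is the sutured Floer homology obtained by
completing the sutures across $A$ with two spanning arcs parallel to
$e_i$ \cite[Section 6]{Zarev2}.

We view $G$ as a bordered sutured manifold with bordered part $A,$
whose sutures are two spanning arcs of the complementary annulus. We
treat $N$ in the same way. The arcs $e_1$ and $e_2$ differ by one
twist, so
$$\{\dim V_1,\dim V_2\}=\{\rho_G(\beta_{k-1}),\rho_G(\beta_k)\}$$
for some $k,$ where $V$ is the module of $G.$ Any value of $k$ can be
obtained by twisting $e_1$ and $e_2.$

\begin{lem} \label{lem:caps}
There is a basis $u,v$ of $E$ with the following properties. For the
module $V$ of $G,$ the mapping cones of $u_V$ and $v_V$ both have
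homology of dimension $\rho_G(c).$ For the type $D$ structure of $N,$
the mapping cones of $a$ and $b$ both have homology of dimension
$\rho_N(\lambda).$
\end{lem}

\begin{proof}
Let $W_+$ be $A\times I$ with bordered part $A\times\{0\}$ and the
following sutures on $A\times\{1\}$: a core circle, an arc that cuts
off $S_+$ at the first boundary circle, and an arc that cuts off
$S_-$ at the second. Define $W_-$ by exchanging $S_+$ and $S_-.$ Let
$W'_\pm$ be the corresponding manifolds that attach to the other side
of $A.$ Then $G\cup W_\pm=(G,\gamma_c)$ and $W'_\pm\cup
N=(N,\gamma_\lambda).$

A solid torus with meridian $\beta_{k-1}$ or $\beta_k$ has a module
of total dimension one, and both idempotents occur in this way.
Gluing it to $W_\pm$ gives a solid torus with two longitudinal
sutures. So the type $D$ structure of $W_\pm$ has one generator in
each idempotent, and it is given by an element $u_\pm\in E.$ The
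module of $W'_\pm$ also has dimension one in each idempotent, so it
is given by a linear functional $\varphi_\pm$ on $E.$

If $\epsilon=\eta$ then $W'_\epsilon\cup W_\eta$ is a solid torus
with two longitudinal and two contractible sutures. It is not taut,
so its Floer homology vanishes. If $\epsilon\ne\eta$ then it is a
solid torus with four longitudinal sutures, and its Floer homology
has dimension two. By \eqref{eqn:pairing} we get that
$\varphi_\epsilon(u_\eta)$ is $1$ if $\epsilon=\eta$ and is $0$
otherwise. Thus $u=u_+$ and $v=u_-$ form a basis with dual basis
$\varphi_\pm.$ The four mapping cones are the complexes
\eqref{eqn:pairing} for $G\cup W_\pm$ and $W'_\pm\cup N.$
\end{proof}

In particular, we recover the familiar inequality
\begin{equation} \label{eqn:triangle}
|\rho_G(\beta_k)-\rho_G(\beta_{k-1})|\le\rho_G(c).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
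Let $\alpha$ be a slope at distance one from $\lambda$ on $\partial
G[c].$ Position $\gamma_\alpha$ so that each suture crosses each
component of $\partial A$ once. For $m\in\Z$ let $U_m$ be the solid
torus with boundary $\partial G$ and meridian $\beta_m.$ If we
replace $G$ by $U_m,$ keeping the sutures, then we get $N$ with
sutures of slope $\mu+j\lambda,$ where $j$ is an affine function of
$m$ with linear coefficient $\pm1.$ So there is a unique $k$ for
which $m=k-1$ and $m=k$ give the slopes $\mu$ and $\mu+\lambda,$ in
some order. Put $\alpha_k=\alpha.$ This numbering is consecutive.
Choose $e_1$ and $e_2$ to correspond to the slopes $\beta_{k-1}$ and
$\beta_k,$ in some order.

Let $(D_1,D_2,a,b)$ be the reduced type $D$ structure of $N.$ The
modules of $U_{k-1}$ and $U_k$ have dimensions $(1,0)$ and $(0,1),$
in some order. Since $\rho_N(\mu)=\rho_N(\mu+\lambda)=3,$ we get
$\dim D_1=\dim D_2=3.$ By Lemma \ref{lem:caps} and
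$\rho_N(\lambda)=4,$ both $a$ and $b$ have rank one.

The modules of $U_{k-2}$ and $U_{k+1}$ have dimensions $(1,2)$ and
$(2,1),$ in some order. Gluing them to $N$ gives the slopes
$\mu-\lambda$ and $\mu+2\lambda,$ at both of which $\rho_N=5.$ In
each case the complex \eqref{eqn:pairing} has total dimension nine,
so its differential has rank two. When $\dim V_1=1$ this forces $\ker
a\ne\ker b.$ When $\dim V_2=1$ it forces
$\text{im}\,a\ne\text{im}\,b.$

Hence there are bases $x_1,x_2,x_3$ of $D_1$ and $y_1,y_2,y_3$ of
$D_2$ such that $a(x_1)=y_1,$ $b(x_2)=y_2,$ and all other values of
$a$ and $b$ on the $x_i$ are zero. For the module $V$ of $G$ the
complex \eqref{eqn:pairing} therefore splits as
$$\text{Cone}(u_V)\oplus\text{Cone}(v_V)\oplus V_1\oplus V_2.$$
Together with Lemma \ref{lem:caps} this proves the first formula.

For the second formula place one suture of $\gamma_\lambda$ on each
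side of $A.$ Then $A$ is a separating product annulus, and
decomposing along it gives $(N,\gamma_\lambda)\sqcup(G,\gamma_c).$ As
$H_2(G[c])=0,$ part (3) of Proposition \ref{prop:SFH} shows that
$\rho_{G[c]}(\lambda)=4\rho_G(c).$

Finally, $\Sigma$ is a Seifert surface of $K.$ It has minimal genus
since $\partial G[c]$ is incompressible. In its complement $A$ is
again a separating product annulus, and decomposing along it gives
the disjoint union of the product $\Sigma\times I$ and
$(G,\gamma_c).$ Parts (3) and (4) of Proposition \ref{prop:SFH} give
$r(K)=\rho_G(c).$
\end{proof}

\section{Closed transversals and leaves of depth one}

Let $X=G[c]$ and $Z=DX.$ We regard $G$ as a submanifold of $Z.$ The
group $H_2(Z;\Z)\approx\Z$ is generated by the genus two surface
$D\Sigma.$ The infinite cyclic cover $Z_\infty$ is the double of
$X_\infty$ along a cylinder whose core is null-homologous on both
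sides. By Lemma \ref{lem:homology} we have
$H_1(Z_\infty;\Q)\approx\Q^4,$ and every loop in $G$ lifts to a loop
that is zero in this group.

\begin{lem} \label{lem:compact}
Let $L$ be a compact leaf of a taut foliation of $Z.$ Then $L$ has
genus two and lifts to $Z_\infty.$ Each lift separates the two ends
of $Z_\infty$ and induces an isomorphism $H_1(L;\Q)\to
H_1(Z_\infty;\Q).$
\end{lem}

\begin{proof}
Since $L$ meets a closed transversal it is non-separating. It is
connected, so $[L]=\pm[D\Sigma].$ Thus $L$ lifts and each lift
separates the ends. As $L$ is norm minimizing its genus is at most
two.

Choose finitely many cycles that span $H_1(Z_\infty;\Q).$ After a
deck transformation they still span, and we can move them to either
side of the given lift. So the homology of each side maps onto
$H_1(Z_\infty;\Q).$ By the Mayer--Vietoris sequence $H_1(L;\Q)$ maps
onto it too. Comparing dimensions finishes the proof.
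\end{proof}

\begin{prop} \label{prop:two}
Let $\F$ be a taut foliation of $Z$ of finite depth, and let $\tau$
be a closed transversal that is freely homotopic into $G.$ Then every
leaf that meets $\tau$ has depth at least two.
\end{prop}

\begin{proof}
The curve $\tau$ lifts to a loop $\wt\tau$ that is zero in
$H_1(Z_\infty;\Q).$ All intersections of $\tau$ with a leaf have the
same sign, so $\tau$ meets no compact leaf.

Suppose that $\tau$ meets a leaf $L$ of depth one. As $L$ is proper
and non-compact, $C=\bar L\setminus L$ is a non-empty closed union of
compact leaves. Its preimage $\wt C$ in $Z_\infty$ is closed and
misses $\wt\tau.$ Each leaf of $\wt C$ separates the two ends. Take a
ray that runs from $\wt\tau$ to one end, and let $L_+$ be the first
leaf of $\wt C$ that it meets among those separating $\wt\tau$ from
that end. Define $L_-$ in the same way using the other end. Then
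$L_-$ and $L_+$ bound a compact submanifold $W$ whose interior
contains $\wt\tau$ and misses $\wt C.$

Let $\wt L$ be a component of the preimage of $L$ that meets
$\wt\tau.$ It lies in $\text{Int}(W).$ It is closed there because $L$
is proper and $\bar L\setminus L=C.$ So intersection with $\wt L$
defines a homomorphism $H_1(\text{Int}(W);\Q)\to\Q$ that is non-zero
on $[\wt\tau].$

On the other hand, the map $H_1(W;\Q)\to H_1(Z_\infty;\Q)$ is
injective. Indeed, by the Mayer--Vietoris sequence an element of its
kernel is the image of some $y_-+y_+,$ where $y_\pm\in H_1(L_\pm;\Q)$
vanishes in the component of $Z_\infty\setminus\text{Int}(W)$ bounded
by $L_\pm.$ Then $y_\pm$ vanishes in $Z_\infty,$ so $y_\pm=0$ by
Lemma \ref{lem:compact}. Hence $[\wt\tau]=0$ in $H_1(W;\Q),$ which is
a contradiction.
\end{proof}

\begin{cor} \label{cor:base}
If $G(c)$ is not the 3-sphere then $d(G[c])\ge 2.$
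\end{cor}

\begin{proof}
Let $\F$ be a taut foliation of $X$ of finite depth. It has a compact
leaf. This leaf is non-separating, so it has non-empty boundary of
slope $\lambda.$ If every leaf of $\F|\partial X$ were closed then
$\F$ would extend by meridian disks to a taut foliation of
$X(\lambda)=N(\lambda)\,\#\,G(c).$ This is impossible, as this
manifold is reducible and is not $S^1\times S^2.$

So some leaf of $\F|\partial X$ spirals towards a closed leaf. This
gives a closed transversal of slope $\lambda$ in $\partial X.$ It is
freely homotopic into $G,$ and we can apply Proposition
\ref{prop:two} to the double of $\F.$
\end{proof}

\section{Restricting a foliation to a knot manifold}

To prove Theorem \ref{thm:depth} we have to show that a taut
foliation of $G[c]$ restricts to a taut foliation of $G.$ For Seifert
pieces the necessary control of Reeb annuli is known
\cite{BNR,Brittenham}. In our situation there is a direct argument,
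based on the fact that $c$ is homotopic into a leaf.

\begin{lem} \label{lem:zigzag}
Let $\F$ be a taut foliation of a closed oriented 3-manifold, and let
$T$ be an incompressible torus transverse to $\F.$ Suppose that no
leaf of the foliation cut along $T$ is a boundary-parallel annulus,
and that $\F|T$ has two closed leaves of slope $s$ with opposite
transverse orientations. If $x\in\pi_1(T)$ is not a multiple of $s$
then $x$ preserves no leaf of $\wt\F.$
\end{lem}

\begin{proof}
Let $\wt T$ be the lift of $T$ to the universal cover that is
preserved by $\pi_1(T).$ Let $\sigma\subset\wt T$ be a line that
covers a closed leaf of $\F|T,$ and let $\ell$ be the leaf of $\wt\F$
containing it. First we show that
\begin{equation} \label{eqn:once}
\ell\cap\wt T=\sigma.
\end{equation}
Note that $s$ preserves $\ell.$ Suppose that $\sigma'$ is another
component of $\ell\cap\wt T.$ If $\sigma'$ covers a non-closed leaf
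of $\F|T$ then that leaf spirals towards a closed one. So the
translates of $\sigma'$ by the powers of $s,$ which all lie in
$\ell,$ meet some transverse arc more than once. This contradicts
part (1) of Proposition \ref{prop:fol}.

Thus $\sigma'$ is preserved by $s,$ and $\sigma\cup\sigma'$ bounds a
strip in $\ell$ whose quotient by $s$ is a compact annulus. The lifts
of $T$ meet this strip in finitely many $s$-invariant lines, because
$\F|T$ has no contractible closed leaves. Each lift of $T$ separates,
and both edges of the strip lie on $\wt T.$ So there is a substrip
whose interior misses all the lifts and whose two edges lie on the
same lift. It covers an annulus leaf of the cut foliation with a
spanning arc that is homotopic into $T$ relative to its endpoints.
Such an annulus is boundary-parallel. This contradiction proves
\eqref{eqn:once}.

Now choose lifts $\sigma_1,\sigma_2\subset\wt T$ of the two given
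closed leaves such that $\sigma_2$ lies between $\sigma_1$ and
$x\sigma_1.$ Let $\ell_i$ be the leaf containing $\sigma_i,$ and let
$H_i$ be the component of the complement of $\ell_i$ that contains
$x\sigma_i.$ By \eqref{eqn:once} these half-spaces are nested:
$$\dots\supset H_1\supset H_2\supset xH_1\supset xH_2\supset\cdots.$$
One of $H_1,H_2$ is the positive side of its boundary leaf and the
other is the negative side. So either each of $\ell_1,\ell_2$ lies on
the positive side of the other, or each lies on the negative side of
the other. In both cases no transverse arc joins $\ell_1$ to
$\ell_2.$

Suppose that $x$ preserves a leaf $\ell.$ Then $\ell$ lies in all the
half-spaces $x^kH_i,$ or in none of them. In the first case take a
path from a point outside $H_1$ to $\ell.$ The times at which it
first meets $\ell_1,\ell_2,x\ell_1,x\ell_2,\dots$ form a bounded
increasing sequence. So for large $k$ the leaves $x^k\ell_1$ and
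$x^k\ell_2$ meet a common foliation chart, and they are joined by a
transverse arc. This is a contradiction. The second case is the same,
with $k\to-\infty.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:depth}]
Take a taut foliation of $X=G[c]$ of finite depth $d,$ and let $\F$
be its double on $Z.$ As in the proof of Corollary \ref{cor:base},
the original foliation has a compact leaf with boundary slope
$\lambda.$ Hence $c$ is freely homotopic to a loop in a leaf of $\F.$

Push $G$ into the interior of $X.$ Its boundary $T$ is incompressible
in $Z.$ By Lemma \ref{lem:compact} the foliation $\F$ has no torus
leaves. So we can put $T$ in the position given by part (4) of
Proposition \ref{prop:fol}, without increasing the depth. We still
write $G$ for the submanifold bounded by $T.$

We claim that $\F|G$ is taut. Otherwise its double has a torus leaf
by part (2) of Proposition \ref{prop:fol}. Since $\F$ has no torus
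leaves, $\F|G$ then has an annulus leaf $B.$ The components of
$\partial B$ are essential in $T,$ and $B$ is not boundary-parallel.
Thus $B$ is an essential annulus in $G.$ By assumption it separates
$G$ and its slope $s$ is not $c.$ Because $B$ separates, the two
components of $\partial B$ have opposite transverse orientations in
$T.$ Lemma \ref{lem:zigzag} now says that $c$ preserves no leaf of
$\wt\F.$ This contradicts the first paragraph, and the claim follows.

So every leaf of $\F$ that meets $G$ also meets a closed transversal
contained in $G.$ By Proposition \ref{prop:two} all these leaves have
depth at least two. Lemma \ref{lem:restrict} shows that the taut
foliation $\F|G$ has depth at most $d-2.$
\end{proof}

\section{Knots of large depth}

We define knot manifolds $G_n$ recursively. Each comes with a slope
$c_n$ and a consecutive numbering $\beta^n_k$ of the slopes at
distance one from $c_n.$

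Let $G_0$ be a solid torus, and let $c_0$ be at distance two from the
meridian. We choose the numbering such that $\beta_k^0$ is at
distance $|2k-1|$ from the meridian.

Given $G_n,$ let $G_{n+1}=G_n[c_n],$ and let $\alpha_k$ be the slopes
provided by Theorem \ref{thm:rank}. Put $c_{n+1}=\alpha_1.$ Orient
the slopes such that $\alpha_k=\alpha_0+k\lambda.$ Then
$$-\alpha_2=-\lambda-\alpha_1\quad\text{and}\quad
\alpha_0=-\lambda+\alpha_1.$$
So there is a consecutive numbering of the slopes at distance one
from $c_{n+1}$ with
$$\beta^{n+1}_{-1}=\alpha_2,\qquad\beta^{n+1}_0=\lambda,\qquad
\beta^{n+1}_1=\alpha_0.$$
Finally, let $Y_n=G_{n+1}(c_{n+1}),$ and let $K_n$ be the core of the
filling.

\begin{lem} \label{lem:annuli}
For $n\ge1$ every essential annulus in $G_n$ is separating and has
boundary slope $\lambda.$
\end{lem}

\begin{proof}
If we push $N$ and $G_{n-1}$ into the interior of $G_n$ then their
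complement is the product of a pair of pants and a circle, with fibre
$\lambda=c_{n-1}.$ Denote it by $P_n$ if $n\ge2.$ For $n=1$ let $P_1$
be its union with the solid torus $G_0.$ This is Seifert fibred over
an annulus with one cone point of order two.

The fibre of $P_n$ differs from the Seifert fibre of $N,$ which has
slope $6.$ For $n\ge2$ it also differs from the fibre of $P_{n-1},$
since $c_{n-1}$ is at distance one from that fibre. So $P_n$ is the
piece of the JSJ decomposition of $G_n$ that contains $\partial G_n.$
An essential annulus can be isotoped into $P_n.$ It is then isotopic
to a vertical annulus, because the base orbifold has negative Euler
characteristic. Hence its slope is $\lambda.$

A connected non-separating surface in $G_n$ represents
$\pm[\Sigma],$ so it has an odd number of boundary components. Thus
the annulus is separating.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
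We have $G_0(c_0)=\mathbb{RP}^3.$ By Lemma \ref{lem:homology} and
induction, $H_1(Y_n;\Z)\approx\Z/2.$ The knot $K_n$ has the genus one
Seifert surface $\Sigma,$ its exterior $G_{n+1}$ is irreducible, and
its Alexander polynomial has degree two.

Corollary \ref{cor:base} gives $d(G_1)\ge2.$ For $n\ge1$ we have
$c_n\ne\lambda,$ so Theorem \ref{thm:depth} applies to $(G_n,c_n)$ by
Lemma \ref{lem:annuli}. Hence
$$d(K_n)=d(G_{n+1})\ge2n+2.$$

Let $r_n,e_n,f_n,g_n$ be the values of $\rho_{G_n}$ at the slopes
$c_n,\beta^n_{-1},\beta^n_0,\beta^n_1,$ respectively. Theorem
\ref{thm:rank} gives $r(K_n)=r_n.$ Together with
\eqref{eqn:triangle} it also gives
\begin{equation} \label{eqn:recursion}
\begin{aligned}
r_{n+1}&=2r_n+f_n+g_n, &
e_{n+1}&=2r_n+g_n+\rho_{G_n}(\beta^n_2)\le3r_n+2g_n,\\
f_{n+1}&=4r_n, & g_{n+1}&=2r_n+e_n+f_n.
\end{aligned}
\end{equation}
Starting from the solid torus, where $\rho_{G_0}(\beta_2^0)=3,$ we
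get the following values.
$$
\begin{array}{c|ccccc}
n & 0 & 1 & 2 & 3 & 4\\ \hline
r_n & 2 & 6 & 28 & 108 & \le442\\
e_n & 3 & 8 & \le34 & \le140 & \le552\\
f_n & 1 & 8 & 24 & 112 & 432\\
g_n & 1 & 8 & 28 & \le114 & \le468
\end{array}
$$
The upper bounds in \eqref{eqn:recursion} define a linear map with
non-negative coefficients. It takes the vector
$$w=(1,\;1.26,\;0.988,\;1.05)$$
to $(4.038,\;5.1,\;4,\;4.248),$ which is at most $4.05\,w$ in each
coordinate. The last column of the table is at most $446\,w.$ So
$r_n\le446\cdot(4.05)^{n-4}$ for $n\ge4.$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For $n\ge4$ we have $r(K_n)\le446\cdot4^{n-4}(1.0125)^{n-4}.$ Note
that
$$446\cdot(1.0125)^{11}<512\quad\text{and}\quad
446\cdot(1.0125)^{66}<1024.$$
Together with the values for $n\le3$ this shows that
$r(K_n)<2^{2n+1}$ for $1\le n\le15,$ and that $r(K_n)<2^{2n+2}$ for
$0\le n\le70.$ Since $d(K_n)\ge2n+2,$ the knot $K_n$ is a
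counterexample for $k=2n+1$ in the first range and for $k=2n+2$ in
the second. This proves (1). The knots $K_0$ and $K_1$ prove (2).
Letting $n\to\infty$ we get $C\ge2/\log_2(4.05)>0.99,$ which is (3).
\end{proof}

\begin{rem}
The torsion in $H_1(Y_n;\Z)$ is not needed for a negative answer.
Take $G=N$ and $c=\mu.$ The only essential annulus in $N$ is
separating and has slope $6.$ So Theorems \ref{thm:rank} and
\ref{thm:depth} give a genus one knot $K$ in an integral homology
3-sphere with $r(K)=3$ and $d(K)\ge2.$
\end{rem}

\begin{qn}
Is there a constant $C'$ such that $d(K)\le\log_2r(K)+C'$ for every
null-homologous knot with irreducible exterior in a rational homology
3-sphere? By Corollary \ref{cor:main}, the coefficient of the
logarithm in such a bound would be within one percent of optimal.
\end{qn}

\end{document}
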